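\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ac}{\alpha_{\rm crit}}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf The minimum echo of an area-quantized black hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A black hole with an equally spaced area spectrum has narrow absorption lines, and is expected to produce gravitational-wave echoes. Their amplitude has so far been modeled by hand, because it seems to require matrix elements that only quantum gravity can supply. We show that, in linear response, causality bounds the reflected energy from below whatever these matrix elements are. For a typical merger remnant with naturally broadened lines, the horizon returns at least $16\%$ of the incident ringdown energy if the area quantum is $4\ln2$ Planck areas, and at least $69\%$ if it is $8\pi$. This holds even when the ringdown frequency lies on a line. We also find the unique response that imitates a classical horizon for as long as the spectrum allows. It is a damped delay, it saturates the bound for short pulses, and it gives closed formulas for echoes and tidal heating. A published null search in GW250114 disfavors this response for any area quantum above about one Planck area, provided the echo falls within the $12$--$300$~ms window searched.
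\end{abstract}

\end{titlepage}

Bekenstein proposed in 1974 that the area of a black hole (BH) changes in equal steps $\Delta A=\alpha\,\ell_{Pl}^2$, which gives the BH a line spectrum \cite{Bek,BM}. For stellar masses the lines fall in the band of gravitational-wave (GW) detectors, and radiation that misses them could come back as echoes \cite{FK,CFK}. Agullo, Cardoso, del Rio, Maggiore and Pullin \cite{PRL,Essay} extended this idea to rotating BHs. In units $G=c=\hbar=1$, and in terms of the co-rotating frequency $k=\omega-2\Omega_H$, the first law and angular momentum conservation leave the $\ell=m=2$ mode with a single comb of lines,
\be
k_n=n\varpi\,,\qquad \varpi=\frac{\alpha\kappa}{8\pi}\,,\qquad n\in\mathbb Z\,. \label{comb}
\ee
Here $\kappa$ is the surface gravity and $\Omega_H$ the angular velocity of the horizon. From Page's emission rates \cite{Page} they obtained the decay rate of a level, which they argue is an overestimate. For spin $a=J/M^2<0.9$ it is, to $2\%$,
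\be
\Gamma=\frac{\kappa\,\ac(a)}{8\pi}\,,\qquad \ac(a)=0.0842+0.2605\,a^2+0.0320\,e^{5.3422\,a^3}\,. \label{width}
\ee
They concluded that the lines are resolved when $\alpha>\ac$. In that case they expect suppressed tidal heating, and echoes at all spins except those for which the dominant quasinormal mode (QNM) meets a line.

How loud are these echoes? References \cite{PRL,Essay} leave the answer to the microscopic theory, and existing waveforms rest on a chosen reflectivity profile \cite{CFK,DP,CGS,Deppe}. A null search then constrains the profile rather than $\alpha$. Recently Zhang and Liu \cite{ZL} obtained a model-independent result of a different kind: an equally spaced spectrum makes horizon correlation functions recur, in conflict with their semiclassical decay. In Killing time the recurrence takes
\be
t_*=\frac{2\pi}{\varpi}=\frac{16\pi^2}{\alpha\kappa}\,,\qquad\text{so that}\qquad \Gamma t_*=\frac{2\pi\ac}{\alpha}\,. \label{tstar}
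\ee
In this essay we bound the radiation that actually leaves the horizon. The number $\Gamma t_*$ turns out to set a minimum echo, and knowledge of the matrix elements is not needed to find it.

We work in the scenario of \cite{CFK,PRL,Essay}, which we make precise through three assumptions.
\begin{itemize}
\item[(i)] The geometry is Kerr down to a surface close to the horizon. There the BH responds linearly, and separately, to each GW mode.
\item[(ii)] The transition frequencies are those of Eq.~(\ref{comb}).
\item[(iii)] Apart from its coupling to the wave under study, which is treated exactly, the $n$th transition amplitude decays exponentially at a rate $0<\Gamma_n\le\Gamma$.
\end{itemize}
The last assumption is natural broadening: each of the two levels contributes at most $\Gamma/2$. Other line shapes are considered further below.

Near the horizon, the flux-normalized master variable in the co-rotating frame is a free wave, $\psi_{\rm in}(t+x)+\psi_{\rm out}(t-x)$, with $x$ the tortoise coordinate. Let $u=\partial_t\psi$, so that $|u_{\rm in}|^2$ and $|u_{\rm out}|^2$ are fluxes of the co-rotating energy $E-\Omega_HJ$. A linear response is a boundary condition $\partial_x\psi=Y(k)\,\partial_t\psi$, that is,
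\be
u_{\rm in}-u_{\rm out}=Y\,(u_{\rm in}+u_{\rm out})\,,\qquad \R\equiv\frac{u_{\rm out}}{u_{\rm in}}=\frac{1-Y}{1+Y}\,. \label{bc}
\ee
The admittance $Y$ plays the role of the membrane viscosity \cite{PT}, and a classical horizon has $Y=1$. For a quantum BH, $\psi$ couples to some horizon operator $O$, as in \cite{GR}. Kubo's formula \cite{Kubo} then gives $Y=\int_0^\infty dt\,e^{ikt}\,\Phi(t)$, with
\be
\Phi(t)=\sum_{i,f}\frac{p_i-p_f}{k_{fi}}\,|O_{fi}|^2\,e^{-ik_{fi}t}=\sum_n w_n\,e^{-ik_nt}\,. \label{kubo}
\ee
The microstate probabilities obey detailed balance, $p_f=p_i\,e^{-2\pi k_{fi}/\kappa}$, and the quotient is read as a limit when $k_{fi}=0$. Every term has a non-negative coefficient, for either sign of $k_{fi}$. Including the damping (iii), and allowing a real constant $b$ for a reactive background, we have
\be
Y(k)=ib+\sum_n\frac{i\,w_n}{k-k_n+i\Gamma_n}\,,\qquad w_n\ge0\,. \label{Y}
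\ee
An infinite comb is understood as a pointwise limit of finite ones. The unknown matrix elements enter only through the line strengths $w_n$.

We can also allow an arbitrary lossless structure, such as a system of barriers, between the free wave and the degrees of freedom that carry the lines. Seen from inside, it is a passive load driven by a source $S\propto u_{\rm in}$. By causality its admittance $Y_e(k)$ is analytic, with $\re Y_e>0$, in the upper half plane. The absorbed power is $|S|^2\,\re Y/|Y_e+Y|^2$, whose maximum over $Y$ is $|S|^2/(4\,\re Y_e)$. This maximum equals the incident power, because the structure is lossless and the solution with no reflected wave defines one possible value of $Y$. Hence, for real $k$,
\be
|\R|^2=1-\frac{4\,\re Y_e\;\re Y}{|Y_e+Y|^2}=\left|\frac{Y_e-\overline Y}{Y_e+Y}\right|^2 . \label{Rgen}
\ee
Equation (\ref{bc}) is the case $Y_e=1$.

Consider first the ringdown. The wave that reaches the horizon is a damped sinusoid, $u_{\rm in}\propto\theta(t)\,e^{-ik_Qt-\eta t}$, where $k_Q=\re\omega_{022}-2\Omega_H$ and $\eta=|\mathrm{Im}\,\omega_{022}|$. We denote averages over its energy spectrum by
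\be
\langle X\rangle=\frac1\pi\int_{-\infty}^{\infty}\frac{\eta\,X(k)\,dk}{(k-k_Q)^2+\eta^2}\,, \label{avg}
\ee
so the reflected fraction of the energy is $\langle|\R|^2\rangle$. For $a<0.9$ one has $M\eta>0.06$ \cite{BCW} and $M\Gamma<0.02$. Our main result is the following.

\medskip
\noindent{\em Let $\eta>\Gamma$. For all strengths $w_n\ge0$, all widths $\Gamma_n\le\Gamma$, and every $b$, $Y_e$ and $k_Q$,}
\be
\langle|\R|^2\rangle\ \ge\ e^{\langle\ln|\R|^2\rangle}\ \ge\ F(\eta,\Gamma)\equiv\left[\frac{\eta-\Gamma}{\eta+\Gamma}\;\frac{\sinh\frac12(\eta-\Gamma)t_*}{\sinh\frac12(\eta+\Gamma)t_*}\right]^2 . \label{main}
\ee
\medskip

The first inequality is convexity of the exponential. The second uses the fact that the weight in Eq.~(\ref{avg}) is the Poisson kernel of the point $\zeta=k_Q+i\eta$. Start with finitely many lines. Let $\widetilde Y$ be the function (\ref{Y}) with every $\Gamma_n$ replaced by $-\Gamma_n$. Then $\widetilde Y=-\overline Y$ on the real axis, and
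\be
Y-\widetilde Y=\sum_n\frac{2w_n\Gamma_n}{(k-k_n+i\Gamma_n)(k-k_n-i\Gamma_n)}\,. \label{diff}
\ee
Define
\be
B(k)=\prod_n\frac{k-k_n-i\Gamma_n}{k-k_n+i\Gamma_n}\,,\qquad
f=B\,\frac{Y_e+\widetilde Y}{Y_e+Y}=B-\frac{B\,(Y-\widetilde Y)}{Y_e+Y}\,. \label{f}
\ee
By Eq.~(\ref{Rgen}), $|f|=|\R|$ on the real axis. In the upper half plane the zeros of $B$ cancel the poles of $\widetilde Y$, so $f$ is analytic. Each factor of $B$ has modulus at most one there, and therefore
\[
|B\,(Y-\widetilde Y)|\le\sum_n\frac{2w_n\Gamma_n}{|k-k_n+i\Gamma_n|^2}\le2\,\re Y\le2\,|Y_e+Y|\,.
\]
Thus $f$ is bounded, and Jensen's inequality for bounded analytic functions \cite{Garnett} gives
\be
\langle\ln|\R|\rangle\ge\ln|f(\zeta)|\,. \label{jensen}
\ee
We now estimate the two factors of $f(\zeta)$. Since $\eta>\Gamma$, all terms of $\re\widetilde Y(\zeta)=\sum_nw_n(\eta-\Gamma_n)/|\zeta-k_n-i\Gamma_n|^2$ are non-negative. At $k=\zeta$, Eq.~(\ref{diff}) then gives
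\[
|Y-\widetilde Y|\le\sum_n\frac{2w_n\Gamma_n}{|\zeta-k_n-i\Gamma_n|^2}\le\frac{2\Gamma}{\eta-\Gamma}\,\re\widetilde Y\le\frac{2\Gamma}{\eta-\Gamma}\,|Y_e+\widetilde Y|\,.
\]
By the triangle inequality $|Y_e+Y|\le\frac{\eta+\Gamma}{\eta-\Gamma}\,|Y_e+\widetilde Y|$, and the strengths drop out:
\be
|f(\zeta)|^2\ge\left(\frac{\eta-\Gamma}{\eta+\Gamma}\right)^2\prod_n\frac{(k_Q-k_n)^2+(\eta-\Gamma_n)^2}{(k_Q-k_n)^2+(\eta+\Gamma_n)^2}\,. \label{prod}
\ee
The product can only decrease if we raise each $\Gamma_n$ to $\Gamma$ and extend it to all $n\in\mathbb Z$. Euler's product for the sine turns it into
\[
\frac{\sin^2\frac12k_Qt_*+\sinh^2\frac12(\eta-\Gamma)t_*}{\sin^2\frac12k_Qt_*+\sinh^2\frac12(\eta+\Gamma)t_*}\,,
\]
which is smallest when the sine vanishes. This proves Eq.~(\ref{main}) for a finite comb. Fatou's lemma, applied to $-\ln|\R|^2\ge0$, extends it to an infinite one. Equal spacing was not used up to Eq.~(\ref{prod}), so that form also covers the non-uniform spectra of \cite{CGS}.

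The method comes from the theory of broadband impedance matching of Bode and Fano \cite{BF}, and the function $f$ is Youla's \cite{Youla}. Limits on absorption in terms of a mode density and a loss rate are also known in optics \cite{Optics}. The unweighted Bode--Fano limit is infinite for an infinite comb. The additional step here is the estimate (\ref{prod}), which is local in frequency and uniform in the strengths.

The bound does not depend on $k_Q$. There are therefore no special spins at which the ringdown is almost fully absorbed, in contrast with the bands in Fig.~1 of \cite{Essay}. Reference \cite{PRL} anticipated corrections from the finite duration of the pulse, and they turn out to be decisive: at $a\simeq0.67$ one has $\eta\simeq27\,\Gamma$, so a line is far narrower than the pulse. Strengthening a line does not overcome this, because a strong line re-emits the wave before it can be dissipated.

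The reflected energy also cannot be hidden at unobservable frequencies or times. Let $0\le T(k)\le1$ be a filter describing, up to normalization, the transmission through the light ring, the detector sensitivity, or a change in the incident spectrum. Convexity with the weight $T/\langle T\rangle$, together with $T\ln|\R|\ge\ln|\R|$, gives
\be
\frac{\langle T\,|\R|^2\rangle}{\langle T\rangle}\ge F^{1/\langle T\rangle}\,. \label{filter}
\ee
The left side compares the observed first echo with that of a perfect mirror. As for the arrival time, take $Y_e=1$ and multiply both waves by $e^{-st}$, with $s>0$. This replaces $\eta$ by $\eta+s$ and $\Gamma_n$ by $\Gamma_n+s$, so Eq.~(\ref{main}) implies
\be
\int_0^\infty e^{-2st}\,|u_{\rm out}|^2\,dt\ \ge\ \frac{\eta}{\eta+s}\,F(\eta+s,\Gamma+s)\int_0^\infty|u_{\rm in}|^2\,dt\,.
\ee

To pass from a bound to a waveform we need the strengths, and these can be fixed by correspondence with general relativity. A comb of spacing $\varpi$ takes a time of order $t_*$ to resolve, so it is natural to require that the horizon look classical until then. Take $Y_e=1$ and a common width $\Gamma_n=\Gamma'\le\Gamma$.

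\medskip
\noindent{\em If no incident wave is reflected within a time $\tau>t_*/2$ of its arrival, then $\tau\le t_*$, all strengths equal $2/t_*$, and}
\be
\R(k)=-\rho\,e^{ikt_*}\,,\qquad \rho=e^{-\Gamma't_*}\ \ge\ e^{-2\pi\ac/\alpha}\,. \label{template}
\ee
\medskip

To see this, write Eq.~(\ref{bc}) in the time domain, where $Y$ acts by convolution with $K(t)=ib\,\delta(t)+\theta(t)\,e^{-\Gamma't}\,\Phi(t)$. The absence of reflection means that $K(t)=\delta(t)$ for $t<\tau$. Since $\Phi(t)=e^{\Gamma't}K(t)+e^{-\Gamma't}\,\overline{K(-t)}$, it follows that $\Phi(t)=2\delta(t)$ for $|t|<\tau$. But $\Phi$ has period $t_*$, and this interval contains a full period. Hence $\Phi=2\sum_p\delta(t-pt_*)$, which requires $\tau\le t_*$ and gives $w_n=2/t_*$. Summing Eq.~(\ref{Y}) symmetrically,
\be
Y=ib+i\cot\frac{(k+i\Gamma')\,t_*}{2}=ib+\frac{1+q}{1-q}\,,\qquad q=\rho\,e^{ikt_*}\,.
\ee
The condition $K=\delta$ at early times sets $b=0$, and Eq.~(\ref{bc}) gives $\R=-q$, as claimed.

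These strengths obey $\pi w_n=\varpi$: each line carries the integral of $\re Y$ that a classical horizon spreads over one spacing. Such a horizon absorbs any pulse completely and returns a copy of it a time $t_*$ later. The mechanism is that of atomic frequency comb memories \cite{AFC}. The reflectivity $|\R|$ shows no lines at all, and they reappear only through interference with the light ring. For $\Gamma'=\Gamma$ the reflected fraction is $e^{-2\Gamma t_*}$, which is the limit of $F$ as $\eta\to\infty$. The bound (\ref{main}) is thus sharp for short pulses.

The familiar picture of a filter is recovered by giving up correspondence. If all strengths are multiplied by $(1-r)/(1+r)$, with $|r|<1$, then
\be
\R=\frac{r-q}{1-rq}=r-(1-r^2)\,q-\dots \label{mismatch}
\ee
For $r=\rho$ this vanishes on every line, like the double-barrier model of \cite{CFK}. The price is a prompt reflection of amplitude $\rho$.

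The waveform follows from the usual sum over round trips \cite{Mark}. Let $Z$ be the wave that would enter a classical horizon, and let $\R_b$ and $\mathcal T_b$ be the reflection and transmission amplitudes of the Kerr barrier as seen from the surface. Then Eq.~(\ref{template}) gives
\be
h(\omega)=h_{\rm GR}(\omega)-\frac{\rho\,e^{ikt_*}}{1+\rho\,e^{ikt_*}\,\R_b}\;\mathcal T_b\,Z\,. \label{wave}
\ee
The echoes are spaced by $t_0+t_*$, where $t_0$ is the round-trip time between the barrier and the surface. A single measurement of $\rho$, or an upper limit on it, yields $\alpha\le2\pi\ac/\ln(1/\rho)$. No scan over remnant spins is required.

The second observable is tidal heating during the inspiral. It was expected to be suppressed because $\omega$ lies below the line $n=0$, at $2\Omega_H$ \cite{PRL,Essay}. However, the lines with $n<0$ lie in that range. They describe stimulated emission, that is, superradiance, and correspondence gives them the same strength as the others. For a monochromatic tide the ingoing amplitude at the surface is $Z/(1-\R_b\R)$, so the horizon flux relative to its classical value is $\gamma=(1-|\R|^2)/|1-\R_b\R|^2$. At leading order in $M\omega$ the barrier is opaque, $|\R_b|=1$. Writing $\R_b\R=\rho\,e^{i\phi}$ we find
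\be
\gamma=\frac{1-\rho^2}{1-2\rho\cos\phi+\rho^2}\,,\qquad
\tanh\frac{\Gamma't_*}{2}\le\gamma\le\coth\frac{\Gamma't_*}{2}\,,\qquad
\int_0^{2\pi}\frac{d\phi}{2\pi}\,\gamma=1\,. \label{heat}
\ee
The phase $\phi$ completes a cycle when $\omega$ changes by about $2\pi/(t_0+t_*)$. Tidal heating therefore has no threshold, and it oscillates about its classical value. Such modulations are known for reflecting surfaces \cite{ST}; here their depth is fixed by the spectrum.

The same lines bear on the ergoregion instability, which was found for area-quantized BHs modeled as perfect reflectors below $2\Omega_H$ \cite{Stab}. Equation (\ref{template}) is equivalent to a surface of constant reflectivity placed deeper by $t_*/2$. For such surfaces, Maggio {\em et al.} \cite{Maggio} find that an absorption $1-\rho^2$ of $0.3\%$ quenches the instability for $a\lesssim0.7$, and $6\%$ does so for $a\lesssim0.9$. If $\alpha\le8\pi$ and $\Gamma'\ge\Gamma/3$, then $1-\rho^2\ge1-e^{-\ac/6}$. This exceeds $1.8\%$ for all $a<0.9$, and $6.4\%$ for $0.7\le a<0.9$, so their criterion is met.

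One may worry that the minimum echo is a peculiarity of Lorentzian lines. Suppose instead that the lines share an arbitrary normalized profile $L\ge0$, so that
\[
Y=ib+\sum_nw_n\,y_n\,,\qquad y_n(k)=\int\frac{i\,L(k')\,dk'}{k-k_n-k'}\,.
\]
For a Lorentzian of half-width $\Gamma'$ one has $1/y_n=\Gamma'-i(k-k_n)$. In general $\re(1/y_n)$ is a frequency-dependent damping rate, and we replace (iii) by the condition $\re(1/y_n)\le\Gamma$ for real $k$. Then, again for all $w_n$, $b$, $Y_e$ and $k_Q$,
\be
\langle|\R|^2\rangle\ \ge\ 1-2\Gamma t_*\coth\frac{\eta t_*}{2}-\frac{4\Gamma}{\eta}\,. \label{shape}
\ee
It suffices to prove this for a finite comb, by dominated convergence. Set $U_n=Y_e+Y-w_ny_n$, which has $\re U_n\ge\re Y_e$, and
\[
g_n=\left(\frac1{y_n}+\frac{w_n}{U_n}\right)^{-1}=y_n-\frac{w_n\,y_n^2}{Y_e+Y}\,.
\]
The first form shows that $g_n$ is analytic with positive real part in the upper half plane. It also shows that
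\[
\re g_n\ \ge\ |g_n|^2\,\frac{w_n\,\re U_n}{|U_n|^2}\ \ge\ \frac{w_n\,|y_n|^2\,\re Y_e}{|Y_e+Y|^2}\,.
\]
On the real axis $\re y_n\le\Gamma|y_n|^2$, so Eq.~(\ref{Rgen}) gives $1-|\R|^2\le4\Gamma\sum_n\re g_n$. A positive harmonic function is at least the Poisson average of its boundary values \cite{Garnett}, so $\langle\re g_n\rangle\le\re g_n(\zeta)$. The Cauchy--Schwarz inequality gives $|y_n(\zeta)|^2\le\re y_n(\zeta)/\eta$, and the second form of $g_n$ then yields
\[
\sum_n\re g_n(\zeta)\le\sum_n\re y_n(\zeta)+\frac1\eta\le\frac{t_*}{2}\coth\frac{\eta t_*}{2}+\frac1\eta\,.
\]
The last step averages over $L$ the identity
\[
\sum_{n\in\mathbb Z}\frac{\eta}{(\nu-n\varpi)^2+\eta^2}=\frac{t_*}{2}\,\frac{\sinh\eta t_*}{\cosh\eta t_*-\cos\nu t_*}\,,\qquad \nu=k_Q-k'\,.
\]
This proves Eq.~(\ref{shape}). Its right side is exactly the expansion of $F$ to first order in $\Gamma$. For the remnant considered next it guarantees $63\%$ reflection at $\alpha=8\pi$, but it gives no information for $\alpha\lesssim5.4$.

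Table~\ref{tab} summarizes these results for the remnant of GW250114. The smallest reflected fraction allowed by (i)--(iii) lies between the columns $F$ and $\rho^2$, which differ by less than a fifth.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
$\alpha$ & $F$ & $\rho^2$ & $\rho$ & $t_*$ (ms) & $\min\gamma$\\ \hline
$4\ln2$ & 0.16 & 0.19 & 0.44 & 90 & 0.39\\
$4\ln3$ & 0.30 & 0.35 & 0.59 & 57 & 0.25\\
$8\ln2$ & 0.37 & 0.44 & 0.66 & 45 & 0.20\\
$8\pi$  & 0.69 & 0.83 & 0.91 & 9.9 & 0.046
\end{tabular}
\caption{Equations (\ref{tstar}), (\ref{main}), (\ref{template}) and (\ref{heat}) for proposed values of $\alpha$. We use $a=0.6725$ and a detector-frame mass of $67.9\,M_\odot$ \cite{PSS}, for which $\ac=0.364$, $M\kappa=0.213$, $M\Gamma=0.0031$ and $M\eta\simeq0.082$. The column $F$, rounded down, holds for all line strengths. The columns $\rho^2$, $\rho$ and $\min\gamma$ refer to the response (\ref{template}) with $\Gamma'=\Gamma$.}
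\label{tab}
\end{table}

These amplitudes are within reach of present data. Prasad, Sarkar and Sarkar \cite{PSS} searched GW250114 for a first echo with constant flux-normalized reflectivity, free phase, and a delay between $12$ and $300$~ms. They found $|\R|<0.059$ at $90\%$ credibility, and report from injections that $|\R|\ge0.1$ would not have been missed. The first echo of Eq.~(\ref{wave}) belongs to their template family, with $\rho\ge e^{-2.29/\alpha}$ and $t_*=248~{\rm ms}/\alpha$. With the more cautious threshold $0.1$, their result disfavors the response (\ref{template}) throughout the region
\be
\alpha\gtrsim1\,,\qquad 12~{\rm ms}\le t_0+\frac{248~{\rm ms}}{\alpha}\le300~{\rm ms}\,. \label{excl}
\ee
For any $t_0$ between $12$ and $210$~ms this includes every $\alpha\ge4\ln2$. A uniform change of the strengths does not help, since one of the first two pulses in Eq.~(\ref{mismatch}) then has amplitude above $0.1$. An earlier test with GW data \cite{Laghi} addressed a different scenario, in which the QNM frequencies themselves are quantized.

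Equation (\ref{excl}) is a translation of a published limit, not a new analysis, and it inherits the point-particle source model of \cite{PSS}. For irregular strengths Eqs.~(\ref{main}) and (\ref{filter}) still hold, but a limit on constant reflectivity does not apply directly. The assumptions themselves may also fail. Coates, V\"olkel and Kokkotas \cite{CVK} argue that the intense ringdown radiation broadens the levels far beyond Eq.~(\ref{width}), and exchange of quanta with the thermal atmosphere could do the same. Horizon backreaction \cite{Abedi} and inelastic absorption \cite{TCC} lie outside (i). Extra broadening can be included by increasing $\Gamma'$, but $\rho<0.1$ requires a full width $2\Gamma'>(\ln10/\pi)\,\varpi\simeq0.73\,\varpi$. Lines that broad are barely resolved.

Within linear response, then, a BH cannot have narrow, well separated lines and also absorb its own ringdown. One natural case lies just outside the region (\ref{excl}). A surface one Planck length from the horizon has $t_0\simeq292$~ms in GW250114 \cite{PSS}, which places the echoes of Table~\ref{tab} between $302$ and $382$~ms after the merger, with $\rho\gtrsim0.44$. Extending that search to $0.4$~s would test this case with data already recorded.

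\end{document}
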